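\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Analyticity of the entropy on free groups]{A short proof of the analyticity of the entropy on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ledrappier proved that the entropy and the linear drift of a non-degenerate random walk on a free group are analytic functions of the probability, when its finite support is fixed. We give an elementary proof, by writing both numbers as telescoping series which converge in a complex neighborhood of the probability.
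\end{abstract}
\maketitle

\section{Introduction}

Let $F=\F_d$ be the free group on $d\geq 2$ generators, with identity $e$ and word length $|x|$. Let $B$ be a finite set which generates $F$ as a semigroup, and let $\M(B)$ be the open simplex of probabilities whose support is exactly $B$. Write $p^{(n)}$ for the $n$-th convolution power of $p\in\M(B)$. The entropy and the linear drift of $p$ are the limits
$$ h_p=\lim_n -\frac1n\sum_{x} p^{(n)}(x)\ln p^{(n)}(x),\qquad \ell_p=\lim_n\frac1n\sum_x p^{(n)}(x)\,|x| ,$$
which exist by subadditivity. The purpose of this note is to give a short proof of the following result.

\begin{theo}[Ledrappier \cite{L2}]\label{main}
For every such set $B$, both $h_p$ and $\ell_p$ are real analytic functions of $p\in\M(B)$.
\end{theo}

The condition $d\geq2$ is necessary, since on $\mathbb Z$ the drift is the absolute value of the mean. The theorem implies that the dimension of the exit measure, which equals $h_p/\ell_p$ (\cite{L1}, Theorem 4.15), is analytic as well.

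We know of three proofs. The original one \cite{L2} writes $h_p$ and $\ell_p$ as integrals over the boundary of $F$. It controls the Martin kernel with the complex cones of Rugh and Dubois, and the exit measure by perturbing a Ruelle transfer operator. Gilch (\cite{G1}, \cite{G2}) works with random walks on regular languages. For the entropy, he extracts a hidden Markov chain from the walk and applies a theorem of Han and Marcus \cite{HM}. Gou\"ezel \cite{Go} treats all non-elementary hyperbolic groups, using Ancona's inequalities, a spectral gap on the Busemann boundary and the implicit function theorem in a Banach space. The results of Gilch and Gou\"ezel are more general than Theorem \ref{main}, and we do not recover their generality. See \cite{GL} for a survey of related work.

The proof below takes place in the group itself and involves no boundary, no stationary measure and no perturbation of operators. Besides calculus in finite dimension, it uses only the non-amenability of $F$. Both $h_p$ and $\ell_p$ are growth rates of averages $\sum_x p^{(n)}(x)\phi(x)$, where $\phi$ is minus the logarithm of the Green function or the word length. Our starting point is that the \emph{second} differences in $n$ of such an average are the averages of
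\begin{equation}\label{second}
\Delta_{a,b}\phi(x):=\phi(axb)-\phi(ax)-\phi(xb)+\phi(x),\qquad a,b\in B .
\end{equation}
If these quantities are exponentially small in $|x|$, even for complex $p$, then the growth rate is the sum of a uniformly convergent series of analytic functions (Section \ref{conv}). For the word length, they vanish outside a finite set. For the Green function, they are small because a stochastic matrix with a positive column contracts oscillations (Sections \ref{barriers} and \ref{martin}).

Several ingredients are borrowed. Barriers and their matrices are due to Derriennic \cite{De}, and it is Ledrappier's idea to use them to complexify the Martin kernel. The passage from real to complex contractions in Section \ref{martin} is the one used by Han and Marcus (\cite{HM}, Section 4), who attribute much of their method to Peres \cite{P}. They also conclude with a telescoping series, indexed by the length of the observed word. Ours is indexed by the time of the walk. Its weights are then explicit polynomials in $p$, and this is why the exit measure never has to be studied.

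The same series gives the second theorem of \cite{L2}. Let $\pi:F\to SO(k,1)$ be a faithful convex cocompact representation, for example a Schottky one, and fix a norm on matrices.

\begin{theo}[\cite{L2}]\label{expo}
The Lyapunov exponent $\lim_n\frac1n\sum_x p^{(n)}(x)\ln\|\pi(x)\|$ is a real analytic function of $p\in\M(B)$.
\end{theo}

Throughout, $\OO_p$ is an open neighborhood of $p$ in $\C^B$, which we shrink finitely many times, and $q$ is a point of $\OO_p$. Constants $C$ may depend on $p$, but not on $q$, on $n$ or on elements of $F$. Logarithms of complex numbers are principal values.

\section{Convolutions and telescoping series}\label{conv}

A \emph{path} of length $n\geq0$ is a sequence $x_0,\dots,x_n$ in $F$ with all $x_{i-1}^{-1}x_i$ in $B$. Its weight for $q\in\C^B$ is $\prod_i q(x_{i-1}^{-1}x_i)$. The total weight of the paths of length $n$ from $x$ to $y$ is the polynomial $q^{(n)}(x^{-1}y)$. Given $p\in\M(B)$ and $\e>0$, we can choose $\OO_p$ so that $|q(b)|\leq(1+\e)p(b)$ for all $b\in B$. Then, for every path of length $n$,
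\begin{equation}\label{dom}
|\,\text{weight for }q\,|\;\leq\;(1+\e)^n\cdot(\text{weight for }p).
\end{equation}

Since $F$ is not amenable, convolution by $p$ has spectral radius less than one on $\ell^2(F)$ (\cite{DG}).\footnote{We recall the argument. Write the operator as $P=\sum_b p(b)R_b$, where the $R_b$ are translations. A spectral value of modulus one would be an approximate eigenvalue, and would give unit vectors $f_j$ with $|\langle Pf_j,f_j\rangle|\to1$. Then $\langle R_b|f_j|,|f_j|\rangle\to1$ for each $b\in B$. So the $|f_j|$ would be almost invariant under $F$, and $F$ would be amenable.} Hence there is $\zeta\in(0,1)$ such that
\begin{equation}\label{decay}
p^{(n)}(x)\leq C\zeta^n\qquad\text{for all }x\in F,\ n\geq0 .
\end{equation}
Take $\e$ with $(1+\e)\zeta<1$. By (\ref{dom}) and (\ref{decay}), \emph{the total weight of any set of paths from $x$ to $y$ is analytic on $\OO_p$}, being a uniformly convergent series of polynomials. This applies to the Green function $G_q(x)=\sum_{n\geq 0} q^{(n)}(x)$. Note that $G_p(x)>0$ for all $x$.

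The next formula is due to Benjamini and Peres (\cite{BP}; see also \cite{BHM}). In our setting it follows at once from (\ref{decay}).

\begin{lem}\label{green}
For $p\in\M(B)$, we have $h_p=\lim_n-\frac1n\sum_x p^{(n)}(x)\ln G_p(x)$.
\end{lem}
\begin{proof}
The support of $p^{(n)}$ is $B^n$, which has at most $|B|^n$ elements. Using in turn $G_p\geq p^{(n)}$, Jensen's inequality and (\ref{decay}), we get
$$0\leq\sum_{x\in B^n}p^{(n)}(x)\ln\frac{G_p(x)}{p^{(n)}(x)}\leq\ln\sum_{x\in B^n}G_p(x)\leq\ln\sum_{j\geq0}\min\{1,C|B|^n\zeta^j\}.$$
The last sum is $O(n)$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{prop}\label{series}
Let $p\in\M(B)$ and $0<\gamma<1$. Let $q\mapsto f_q(x)$, $x\in F$, be analytic functions on $\OO_p$ such that
\begin{equation}\label{hyp}
|f_q(xb)-f_q(x)|\leq C\gamma^{|x|}\qquad\text{for all }q\in\OO_p,\ x\in F,\ b\in B .
\end{equation}
Then the series
\begin{equation}\label{S}
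S(q)=f_q(e)+\sum_{n\geq0}\ \sum_{x\in B^n}\sum_{b\in B}q^{(n)}(x)\,q(b)\,\big[f_q(xb)-f_q(x)\big]
\end{equation}
defines an analytic function near $p$. If moreover $q\in\M(B)$, then $S(q)=\lim_n\sum_xq^{(n)}(x)f_q(x)$.
\end{prop}
\begin{proof}
Choose $s\geq1$ with $(2d-1)\gamma^s<1$, so that $\sum_x\gamma^{s|x|}<\infty$. By Jensen's inequality and (\ref{decay}),
$$\sum_xp^{(n)}(x)\gamma^{|x|}\leq\Big(\sum_xp^{(n)}(x)\gamma^{s|x|}\Big)^{1/s}\leq C\zeta^{n/s}.$$
The term of index $n$ in (\ref{S}) is analytic, and by (\ref{dom}) and (\ref{hyp}) its modulus is at most $C(1+\e)^n\zeta^{n/s}$. For $\e$ small, the series thus converges uniformly on $\OO_p$. When $q$ is a probability, this term equals $\sum_xq^{(n+1)}(x)f_q(x)-\sum_xq^{(n)}(x)f_q(x)$, and the series telescopes.
\end{proof}

\section{Barriers and contraction}\label{barriers}

Let $r$ be the largest length of an element of $B$, and let $V=\{v\in F:|v|\leq r\}$. For each pair $v,v'\in V$, choose once and for all a path from $v$ to $v'$. Fix an integer $L$ such that all the points $x$ of these finitely many paths satisfy $|x|<L-r$. If $|z|=L$, the chosen paths do not meet the ball $zV$, which will serve as a barrier.

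For $|z|=L$ and $v,w\in V$, let $A_{z,q}(v,w)$ be the total weight of the paths which start at $v$, end at $zw$, and do not visit $zV$ before their last point. By Section \ref{conv}, the matrix $A_{z,q}$ is analytic in $q\in\OO_p$.

\begin{lem}[compare \cite{De}]\label{barrier}
Let $p\in\M(B)$ and $|z|=L$. If $|zy|=|z|+|y|$, then
\begin{equation}\label{linear}
G_p(v^{-1}zy)=\sum_{w\in V}A_{z,p}(v,w)\,G_p(w^{-1}y)\qquad\text{for all }v\in V.
\end{equation}
Each column of $A_{z,p}$ is either zero or strictly positive, and at least one is strictly positive.
\end{lem}
\begin{proof}
The reduced word $zy$ begins with $z$, and $v$ does not. So any path from $v$ to $zy$ contains a step from a word which does not begin with $z$ to a word which does. In the Cayley tree, the geodesic between these two words passes through $z$ and has length at most $r$. Hence the path visits $zV$, and cutting it at its first visit gives (\ref{linear}).

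If a path contributes to $A_{z,p}(v',w)$, we can put in front of it the chosen path from $v$ to $v'$, and we obtain a path which contributes to $A_{z,p}(v,w)$. So a column with one positive entry is strictly positive. Finally, $A_{z,p}\neq0$ by (\ref{linear}) with $y=e$.
\end{proof}

We rewrite (\ref{linear}) in logarithmic coordinates. Consider the finite dimensional space
$$E=\{u:V\to\C\ ;\ u(e)=0\},\qquad\text{with the norm }\ \|u\|=\max_{v,v'\in V}|u(v)-u(v')| ,$$
and let $E_\R$ consist of its real elements. Observe that $|u(v)|\leq\|u\|$ for all $v$. For $y\in F$, let $u_{y,p}\in E_\R$ be the logarithm of the Martin kernel with pole $y$, restricted to $V$:
\begin{equation}\label{u}
u_{y,p}(v)=\ln\frac{G_p(v^{-1}y)}{G_p(y)} .
\end{equation}
For $|z|=L$, put
$$(T_{z,q}u)(v)=\ln\frac{\sum_wA_{z,q}(v,w)\exp u(w)}{\sum_wA_{z,q}(e,w)\exp u(w)} .$$
Both sums are positive when $q=p$ and $u$ is real. Therefore $(q,u)\mapsto T_{z,q}u\in E$ is analytic on a neighborhood of $\{p\}\times E_\R$ in $\C^B\times E$. By (\ref{linear}), for every $p\in\M(B)$,
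\begin{equation}\label{rec}
u_{zy,p}=T_{z,p}\,u_{y,p}\qquad\text{whenever }|z|=L\text{ and }|zy|=|z|+|y| .
\end{equation}

The following lemma is Doeblin's classical argument.

\begin{lem}\label{contr}
The set $T_{z,p}(E_\R)$ is a bounded subset of $E_\R$. At each point $u\in E_\R$, the differential $DT_{z,p}(u):E\to E$ has norm less than one.
\end{lem}
\begin{proof}
Write $A=A_{z,p}$. For real $u$, the number $\exp\big((T_{z,p}u)(v)\big)$ is a weighted average of the positive numbers $A(v,w)/A(e,w)$, where $w$ runs over the nonzero columns. This gives the first assertion.

The differential at $u$ sends $g\in E$ to $\Pi g-(\Pi g)(e)$, where
$$\Pi(v,w)=\frac{A(v,w)\exp u(w)}{\sum_{w'}A(v,w')\exp u(w')} .$$
This matrix is stochastic, and by Lemma \ref{barrier} there are $w_0\in V$ and $\delta\in(0,1)$ with $\Pi(v,w_0)\geq\delta$ for all $v$. Thus $(\Pi g)(v)=\delta g(w_0)+(1-\delta)c_v$, where $c_v$ lies in the convex hull of $g(V)$ in $\C$. That convex hull has diameter $\|g\|$, so $|(\Pi g)(v)-(\Pi g)(v')|\leq(1-\delta)\|g\|$ for all $v,v'$.
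\end{proof}

\section{Analytic extension of the Martin kernel}\label{martin}

\begin{prop}\label{ext}
Let $p\in\M(B)$. There are $\gamma\in(0,1)$ and a neighborhood $\OO_p$ such that, for every $x\in F$, the map $q\mapsto u_{x,q}$ extends from $\OO_p\cap\M(B)$ to an analytic map $\OO_p\to E$, and
$$\|u_{xb,q}-u_{x,q}\|\leq C\gamma^{|x|}\qquad\text{for all }q\in\OO_p,\ x\in F,\ b\in B .$$
\end{prop}
\begin{proof}
In this proof, $z$ runs over the finitely many words of length $L$.

\smallskip
{\it Step 1: An invariant domain.} By Lemma \ref{contr}, some closed ball $\DD$ of $E_\R$ contains all the sets $T_{z,p}(E_\R)$ and all the vectors $u_{y,p}$ with $|y|<L$. As $\DD$ is compact, the same lemma gives $\beta<1$ such that $\|DT_{z,p}(u)\|<\beta$ for all $z$ and all $u\in\DD$. By compactness and continuity, we can choose $\eta>0$ and $\OO_p$ so that, with
$$U=\{u\in E:\operatorname{dist}(u,\DD)<\eta\},$$
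the maps $(q,u)\mapsto T_{z,q}u$ are analytic on $\OO_p\times U$ and satisfy $\|DT_{z,q}(u)\|\leq\beta$ there. Since $U$ is convex, each $T_{z,q}$ is $\beta$-Lipschitz on $U$.

Keeping $\eta$ fixed, shrink $\OO_p$ until $\|T_{z,q}u'-T_{z,p}u'\|\leq(1-\beta)\eta$ for all $z$ and all $u'\in\DD$. Given $u\in U$, pick $u'\in\DD$ with $\|u-u'\|<\eta$. Then $T_{z,p}u'\in\DD$ and
$$\|T_{z,q}u-T_{z,p}u'\|<\beta\eta+(1-\beta)\eta=\eta .$$
So $T_{z,q}$ maps $U$ into $U$, for all $z$ and all $q\in\OO_p$.

\smallskip
{\it Step 2: Iteration.} For the finitely many $y$ with $|y|<L$, formula (\ref{u}) defines $u_{y,q}$ as an analytic function of $q$ near $p$. Shrink $\OO_p$ a last time so that these functions take their values in $U$. Any $x\in F$ is written in a unique way as a product without cancellation $z_1\cdots z_my$, with $|z_i|=L$ and $|y|<L$. Set
$$u_{x,q}=T_{z_1,q}\circ\cdots\circ T_{z_m,q}\,(u_{y,q}) .$$
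By Step 1, this is an analytic map from $\OO_p$ to $U$. By (\ref{rec}), it agrees with (\ref{u}) when $q\in\M(B)$.

The words $x$ and $xb$ have at least $|x|-r$ initial letters in common, hence they share their first $j$ blocks $z_i$, where $j=\max\{0,\lfloor(|x|-r)/L\rfloor\}$. So $u_{x,q}$ and $u_{xb,q}$ are the images of two points of $U$ under the same composition of $j$ contractions. Their distance is at most $\beta^j\operatorname{diam}U\leq C\gamma^{|x|}$, with $\gamma=\beta^{1/L}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $q\in\M(B)$ and $\phi:F\to\R$. As in the usual proof of Furstenberg's formula \cite{Fu}, we add a step on the left. Since $q^{(n+1)}=q\star q^{(n)}$,
$$\sum_xq^{(n+1)}(x)\phi(x)-\sum_xq^{(n)}(x)\phi(x)=\sum_xq^{(n)}(x)f_q(x),$$
where
\begin{equation}\label{f}
f_q(x)=\sum_{a\in B}q(a)\big[\phi(ax)-\phi(x)\big].
\end{equation}
Taking Ces\`aro means, we see that
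\begin{equation}\label{cesaro}
\lim_n\frac1n\sum_xq^{(n)}(x)\phi(x)=\lim_n\sum_xq^{(n)}(x)f_q(x)
\end{equation}
as soon as the right-hand limit exists. Fix $p\in\M(B)$. By Proposition \ref{series}, the left-hand side is real analytic near $p$ provided the $f_q(x)$ extend analytically to some $\OO_p$ and satisfy (\ref{hyp}).

For the drift, take $\phi(x)=|x|$. Then $f_q(x)$ is linear in $q$ and depends only on the first $r$ letters of $x$. Hence $f_q(xb)=f_q(x)$ for $|x|\geq2r$, and (\ref{hyp}) holds.

For the entropy, take $\phi=-\ln G_q$. The left-hand side of (\ref{cesaro}) is $h_q$ by Lemma \ref{green}. Since $a^{-1}\in V$ for $a\in B$, we have
$$f_q(x)=-\sum_{a\in B}q(a)\,u_{x,q}(a^{-1}),$$
and Proposition \ref{ext} provides both the extension and (\ref{hyp}). As $p$ was arbitrary, Theorem \ref{main} is proved. \qed

\medskip

Summing over $n$ in (\ref{S}), we also obtain formulas in terms of the Green function $G=G_p$. The first is a finite sum and the second converges absolutely:
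\begin{align*}
\ell_p&=\sum_{a\in B}p(a)|a|+\sum_{|x|<2r}G(x)\sum_{a,b\in B}p(a)p(b)\big(|axb|-|ax|-|xb|+|x|\big),\\
h_p&=\sum_{a\in B}p(a)\ln\frac{G(e)}{G(a)}+\sum_{x\in F}G(x)\sum_{a,b\in B}p(a)p(b)\ln\frac{G(ax)\,G(xb)}{G(axb)\,G(x)} .
\end{align*}

\medskip

We finish with Theorem \ref{expo}. Let $\rho$ be the distance in the hyperbolic space $\HH^k$, let $o\in\HH^k$, and take $\phi(x)=\rho(o,\pi(x)o)$. By the Cartan decomposition, $\phi(x)-\ln\|\pi(x)\|$ is bounded. By convex cocompactness, $\phi(x)\geq c|x|-C$ for some $c>0$. Nica and \v Spakula \cite{NS} showed that any four points of a $\mathrm{CAT}(-1)$ space satisfy
$$\exp\tfrac{\rho(x_1,x_2)+\rho(x_3,x_4)}2\;\leq\;\exp\tfrac{\rho(x_1,x_3)+\rho(x_2,x_4)}2+\exp\tfrac{\rho(x_1,x_4)+\rho(x_2,x_3)}2 .$$
Applied to $o$, $\pi(a^{-1})o$, $\pi(x)o$, $\pi(xb)o$ in two different orders, with $a,b\in B$, this gives
$$\Big|\exp\tfrac{\phi(axb)+\phi(x)}2-\exp\tfrac{\phi(ax)+\phi(xb)}2\Big|\;\leq\;\exp\tfrac{\phi(a)+\phi(b)}2\;\leq\;C .$$
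Both exponentials on the left are at least $C^{-1}\exp\phi(x)$, by the triangle inequality. Taking logarithms, we get $|\Delta_{a,b}\phi(x)|\leq C\exp(-c|x|)$, in the notation (\ref{second}). The function (\ref{f}) is linear in $q$ and $f_q(xb)-f_q(x)=\sum_aq(a)\Delta_{a,b}\phi(x)$. So (\ref{hyp}) holds, and Theorem \ref{expo} follows from (\ref{cesaro}) and Proposition \ref{series}. \qed

\end{document}
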